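\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Id}{\mathbb I}
\newcommand{\Alg}{\mathcal A}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\Der}{\mathcal D}
\newcommand{\MCG}{\mathit{MCG}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSDA}{\widehat{\mathit{BSDA}}}
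\newcommand{\TW}{\mathcal{TW}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bdy}{\partial}
\newcommand{\SpinC}{\mathrm{spin}^c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title[Faithfulness in every non-extremal weight]
{The mapping class group acts faithfully on bordered Floer homology in
every non-extremal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston proved that the mapping class group of
a surface with boundary acts faithfully on the second to extremal
summands of bordered Floer homology, and asked about the summands in
between. We prove faithfulness for all of them. Each of these summands
also recognizes mapping cylinders among irreducible cobordisms. The
proofs relate the bimodules to minors of a Fox matrix over a skew field.
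\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of an $n$-dimensional vector space is determined, up to
a scalar, by its $k$th exterior power, for any one $k$ with $0<k<n$.
Bordered Floer homology categorifies the action of the mapping class
group on the exterior algebra of the first homology of a surface.
Lipshitz, Ozsv\'ath and Thurston showed that the categorifications of
$\Lambda^1$ and $\Lambda^{n-1}$ are faithful
\cite[Theorem 1]{LOT13}. Their proof computes Floer homology on the
surface itself, where it is an intersection number. The other exterior
powers involve holomorphic curves in symmetric products, and they asked
whether those actions are faithful too \cite[Section 6]{LOT13}. In this
paper we show that they are.

To state the results, fix a compact, connected, oriented surface $F$
with non-empty boundary, and an arc diagram $\PMC$ for $F$, with arcs
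$\alpha_1,\dots,\alpha_n$. For the diagrams used in \cite{LOT13},
$n=2(g+b-1)$, where $g$ is the genus and $b$ is the number of boundary
components; we also allow the more general diagrams of Zarev
\cite{Zar09}. The algebra of $\PMC$ splits by \emph{weight} as
$\Alg_0\oplus\dots\oplus\Alg_n$. In the notation of \cite{LOT13},
$\Alg_k=\Alg(\PMC,k-n/2)$, and $k-n/2$ is called the
$\SpinC$-structure. Let $\Der_k$ be the derived category of
finite-dimensional differential $\Alg_k$-modules. It contains an
elementary projective module $P_\bt$ for each $k$-element subset $\bt$
of $[n]=\{1,\dots,n\}$. The group $\MCG_0(F)$ of mapping classes fixing
$\bdy F$ pointwise acts on $\Der_k$, by functors $\Phi_\phi$.

\begin{theorem}\label{thm:faithful}
For every $k$ with $0<k<n$, the action of $\MCG_0(F)$ on $\Der_k$ is
faithful. In fact, if $\Phi_\phi(P_\bt)\cong P_\bt$ for all
$k$-element subsets $\bt\subset[n]$, then $\phi$ is the identity.
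\end{theorem}

The range of $k$ cannot be enlarged: $\Der_0$ and $\Der_n$ are
equivalent to the category of finite-dimensional vector spaces over
$\FF_2$.

A functor $\Phi_Y$ on $\Der_k$ is defined for every connected, oriented
$3$-manifold $Y$ with the same boundary as $F\times[0,1]$. We call such
a $Y$ a \emph{cobordism}. Examples include homology cylinders, string
link exteriors, and the mapping cylinders $Y_\phi$, for which
$\Phi_{Y_\phi}=\Phi_\phi$. A single weight separates a mapping class
from every other irreducible cobordism:

\begin{theorem}\label{thm:invertible}
Let $Y$ be an irreducible cobordism, and fix $k$ with $0<k<n$. Then
$\Phi_Y\colon\Der_k\to\Der_k$ is fully faithful if and only if
$Y\cong Y_\phi$ for some $\phi\in\MCG_0(F)$. In that case the functor
determines $\phi$.
\end{theorem}

We study these functors through their matrix coefficients. For
$k$-element subsets $\bs$ and $\bt$ there is a vector space
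$V_{\bs,\bt}(\phi)$, whose dimension is the number of copies of $P_\bs$
in a minimal projective model for $\Phi_\phi(P_\bt)$. For $k=1$ this is
a geometric intersection number. For general $k$ we have no formula for
the dimension, but we can say exactly when it is zero. Let
\[
J(\phi)=\bigl(\bdy\phi(\alpha_j)/\bdy\alpha_i\bigr)_{j,i}
\]
be the Fox matrix of $\phi$. Its entries lie in $\ZZ[\pi_1F]$, which is
contained in Linnell's skew field $\KK$ (see Section~\ref{sec:fox}).

\begin{theorem}\label{thm:minors}
The space $V_{\bs,\bt}(\phi)$ is non-zero if and only if the submatrix
of $J(\phi)$ with rows $\bt$ and columns $\bs$ is invertible over $\KK$.
\end{theorem}

So, as far as vanishing is concerned, the action in weight $k$ behaves
like the $k$th exterior power of $J(\phi)$. This reduces
Theorem~\ref{thm:faithful} to linear algebra. The non-commutative
coefficients are needed, since the abelianized Fox matrix does not
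determine $\phi$ \cite{Suz02}.

The total rank $r_k(\phi)=\sum_{|\bs|=|\bt|=k}\dim V_{\bs,\bt}(\phi)$,
which equals $\binom nk$ for the identity, is already enough to detect
the identity:

\begin{theorem}\label{thm:rank}
Let $0<k<n$. If $\phi\in\MCG_0(F)$ is not the identity then
\[
r_k(\phi)\geq\binom nk+\binom{n-2}{k-1}.
\]
Unless $F$ is a disk, equality holds for a suitable arc diagram and Dehn
twist. Moreover, for each integer $C$, only finitely many $\phi$ satisfy
$r_k(\phi)\leq C$.
\end{theorem}

Much is now known in weight one. Siegel gave a combinatorial
construction of the action \cite{Sie11}, and Opper described the derived
Picard groups of partially wrapped Fukaya categories of surfaces
\cite{Opp25}. For closed surfaces, see Azam--Blanchet \cite{AB19} and
Auroux--Smith \cite{AS21}. These results concern curves on a surface,
whereas $\Der_k$ corresponds to a Fukaya category of the $k$th symmetric
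product \cite{Aur10}. In higher weights, Hom--Lidman--Watson computed
the decategorification over $\ZZ$ \cite{HLW17}, and Hedden--Watson
detected the identity with knot Floer homology, using all weights at
once \cite{HW18}. The closest earlier result that we know is due to
Clarkson \cite{Cla17}: mutation by a non-trivial mapping class of a
closed surface of genus at least two changes $\HFa$ of some
$3$-manifold. Through the pairing theorem, this bears on the middle
weight when $\bdy F$ is connected. It does not address the other
weights, or the mapping classes which become trivial when $\bdy F$ is
capped off.

The tools we use are known. The matrix coefficients are sutured Floer
homology groups, by work of Zarev \cite{Zar10}. These detect tautness
and products, by work of Juh\'asz \cite{Juh06,Juh08,Juh10} and Ni
\cite{Ni07}. Alishahi and Lipshitz have used non-vanishing theorems of
this kind to show that bordered invariants detect compressing disks
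\cite{AL19}. Tautness was characterized by twisted homology by Friedl
and Kim \cite{FK13}, and by $\ell^2$-homology by Herrmann \cite{Her23};
Duan treats sutured handlebodies from this point of view in
\cite[Section 6]{Dua25}. Our contribution is to apply these results to
all the matrix coefficients of one weight together, where they become
statements about exchanging vectors between bases of a single vector
space.

Section~\ref{sec:bimodules} reviews the bimodules and their matrix
coefficients, and Section~\ref{sec:fox} proves
Theorem~\ref{thm:minors}. Theorems~\ref{thm:faithful},
\ref{thm:invertible} and~\ref{thm:rank} are proved in
Sections~\ref{sec:faithful}, \ref{sec:invertible} and~\ref{sec:rank},
respectively. Section~\ref{sec:questions} lists some problems that we
leave open.

\section{The algebras and bimodules}\label{sec:bimodules}

This section fixes notation and recalls the facts we need from bordered
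sutured Floer homology. All Floer homology is over $\FF_2$, and gradings
are ignored.

\subsection{Arc diagrams}
Cut each component of $\bdy F$ into a positive, even number of arcs, and
assign these alternately to $S^+$ and $S^-$. (In \cite{LOT13} there are
two arcs on each component.) Choose disjoint, oriented, properly
embedded arcs $\alpha_1,\dots,\alpha_n$, with ends in the interior of
$S^+$, which cut $F$ into disks, each containing one component of $S^-$.
The pattern of endpoints in $S^+$ is the \emph{arc diagram} $\PMC$. The
surface $F$ deformation retracts to $S^+\cup\bigcup_i\alpha_i$, so
\[
n=|\pi_0(S^+)|-\chi(F).
\]
There are disjoint dual arcs $\eta_1,\dots,\eta_n$, with ends on $S^-$,
such that $|\alpha_i\cap\eta_j|=\delta_{ij}$.

For $\bu\subset[n]$, write $\bu^c$ for the complement of $\bu$. Let
$G_\bu\subset F$ be a thickening of $S^+\cup\bigcup_{i\in\bu}\alpha_i$
which meets $\bdy F$ in $S^+$. Up to isotopy, $G_\bu$ is the result of
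cutting $F$ along the $\eta_i$ with $i\notin\bu$.

The algebra $\Alg_k$ is a finite-dimensional differential algebra over
$\FF_2$, with a basis of strand diagrams; see \cite[Section 2]{LOT13} or
\cite{Zar09}. We use two of its properties. First, it has orthogonal
idempotents $I(\bs)$, indexed by the $k$-element subsets of $[n]$, with
sum $1$. Second, the remaining strand diagrams span a nilpotent
differential ideal $\Alg_k^+$. Let $P_\bt=\Alg_kI(\bt)$, and let
$\FF_\bs$ be the one-dimensional right module on which $I(\bs)$ acts as
the identity and $\Alg_k^+$ acts as zero.

\subsection{The bimodules}
A \emph{cobordism} is a compact, connected, oriented $3$-manifold $Y$
with an orientation-preserving identification of $\bdy Y$ with
$\bdy(F\times[0,1])$. Diffeomorphisms of cobordisms are required to
respect the identifications. Write $\bdy_0Y$ and $\bdy_1Y$ for the two
copies of $F$ in $\bdy Y$. Write $Y\cup Y'$ for the result of gluing
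$\bdy_1Y$ to $\bdy_0Y'$. In $\bdy Y$ we have the subsets
\[
B=S^+\times[0,1],\qquad x_i=\alpha_i\times\{0\},\qquad
y_i=\alpha_i\times\{1\}.
\]
The \emph{mapping cylinder} $Y_\phi$ is $F\times[0,1]$, with the
identification of the top face changed by $\phi$. Thus, under the
projection $Y_\phi\to F$, the arc $x_i$ maps to $\alpha_i$ and $y_i$
maps to $\phi(\alpha_i)$. We have $Y_\phi\cup Y_\psi\cong Y_{\phi\psi}$.

A cobordism is a bordered sutured manifold, with positive region $B$ and
negative region $S^-\times[0,1]$. Zarev associates to it a type
\textit{DA} bimodule $\BSDA(Y)$, well-defined up to homotopy equivalence
\cite{Zar09}. We take $\bdy_0Y$ to be the type $D$ side, and use
admissible Heegaard diagrams, so that all invariants are bounded. The
pairing theorem of \cite{Zar09} states that gluing bordered sutured
manifolds corresponds to the tensor product $\boxtimes$ of their
invariants, which is a model for the derived tensor product. Also,
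$\BSDA(F\times[0,1])$ is homotopy equivalent to the identity bimodule.

By an Euler characteristic count, a generator of $\BSDA(Y)$ occupies $n$
of the $2n$ arcs in its Heegaard diagram, so its two idempotents have
the same weight. Tensoring with $\BSDA(Y)$ therefore gives functors
$\Phi_Y\colon\Der_k\to\Der_k$, with
\[
\Phi_{Y\cup Y'}\cong\Phi_Y\circ\Phi_{Y'},\qquad
\Phi_{F\times[0,1]}\cong\Id.
\]
For mapping cylinders these are the functors of \cite{LOT15,LOT13}, up
to the convention of whether $\phi$ or $\phi^{-1}$ names a given
cylinder.

\subsection{Matrix coefficients}

\begin{definition}
For a cobordism $Y$ and $k$-element subsets $\bs,\bt\subset[n]$, let
\[
V_{\bs,\bt}(Y)=H_*\bigl(\FF_\bs\otimes^{L}_{\Alg_k}\Phi_Y(P_\bt)\bigr).
\]
Write $V_{\bs,\bt}(\phi)$ for $V_{\bs,\bt}(Y_\phi)$.
\end{definition}

This depends only on the isomorphism class of $\Phi_Y(P_\bt)$ in
$\Der_k$. In particular,
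\begin{equation}\label{eq:delta}
\Phi_Y(P_\bt)\cong P_\bt\quad\Longrightarrow\quad
\dim V_{\bs,\bt}(Y)=\delta_{\bs,\bt}\ \text{ for all }\bs.
\end{equation}

Let $Y(\bs,\bt)$ be the sutured manifold with underlying space $Y$, with
\[
R_+=(G_{\bs^c}\times\{0\})\cup B\cup(G_\bt\times\{1\}),
\]
and with $R_-$ the closure of the rest of $\bdy Y$. The surface $R_+$
deformation retracts to the union of $B$ and the $n$ arcs
\[
E(\bs,\bt)=\{x_i\mid i\notin\bs\}\cup\{y_j\mid j\in\bt\}.
\]
Hence $\chi(R_+)=\chi(F)=\frac12\chi(\bdy Y)$. Since $\bdy Y$ is
connected and contains a suture, $Y(\bs,\bt)$ is balanced.

The next lemma is due to Zarev \cite{Zar10}. We include the proof in
order to match idempotents with sutures.

\begin{lemma}\label{lem:caps}
There is an isomorphism $V_{\bs,\bt}(Y)\cong\SFH(Y(\bs,\bt))$.
\end{lemma}
\begin{proof}
For $\bu\subset[n]$, let the \emph{cap} $C(\bu)$ be $F\times[0,1]$, with
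vertical sutures on the sides, one face bordered, and the other face
sutured with positive region $G_\bu$. Orient each cap according to the
side of $Y$ to which it will be glued. Then
\[
Y(\bs,\bt)=C(\bs^c)\cup Y\cup C(\bt).
\]

To draw a Heegaard diagram for $C(\bu)$, start from $F$, with bordered
boundary $S^+$ and arcs $\alpha_1,\dots,\alpha_n$. For each
$i\notin\bu$, attach a band at the ends of $\eta_i$, and let $\beta_i$
be the union of $\eta_i$ and the core of the band. The $2$-handles along
the $\beta_i$ cancel the bands, and surgery on the $\beta_i$ gives
$G_\bu$, so this diagram does represent $C(\bu)$. It has one generator,
which occupies the arcs $\alpha_i$ with $i\notin\bu$. Every region meets
the sutured part of the boundary, so no holomorphic curves contribute.

A type $A$ idempotent records the occupied arcs, and a type $D$
idempotent records the unoccupied ones. So $\BSA(C(\bs^c))=\FF_\bs$,
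while $\BSD(C(\bt))$ represents $P_\bt$. Now apply the pairing theorem.
\end{proof}

\section{Minors of the Fox matrix}\label{sec:fox}

In this section we decide which of the spaces $V_{\bs,\bt}(Y)$ vanish,
whenever the underlying manifold of $Y$ is a handlebody.

\subsection{Taut sutured manifolds}
A sutured manifold is \emph{taut} if it is irreducible and $R_+$ and
$R_-$ are incompressible and Thurston norm minimizing in their homology
class relative to the sutures. It is a \emph{product} if it has the form
$(R\times[0,1],R\times\{1\},R\times\{0\})$. We quote three results.

\begin{proposition}[Juh\'asz]\label{prop:juhasz}
Let $M$ be a connected, balanced sutured manifold.
\begin{enumerate}
\item If $M$ is irreducible, then $\SFH(M)\neq0$ if and only if $M$ is
taut.
\item If $M$ is irreducible, then $\dim\SFH(M)=1$ if and only if $M$ is
a product.
\item If $N$ is a closed $3$-manifold, then
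$\SFH(M\#N)\cong\SFH(M)\otimes\HFa(N)$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Proposition 9.18]{Juh06} and
\cite[Theorem 1.4]{Juh08}. Part (2) is \cite[Theorem 9.7]{Juh08}, which
builds on \cite{Ni07}; see also \cite{Juh10}. Part (3) is
\cite[Proposition 9.15]{Juh06}. The lower bounds are proved there for
the rank over $\ZZ$, and so hold over $\FF_2$.

\begin{proposition}[{Herrmann \cite[Theorem 1.1]{Her23}}]
\label{prop:herrmann}
Let $M$ be a connected, irreducible, balanced sutured manifold with
infinite fundamental group. Suppose that each suture and each component
of $R_\pm$ is $\pi_1$-injective. Then $M$ is taut if and only if all
$\ell^2$-Betti numbers of $(M,R_+)$ vanish.
\end{proposition}

By Poincar\'e--Lefschetz duality, the $\ell^2$-Betti numbers of
$(M,R_+)$ all vanish if and only if those of $(M,R_-)$ do
\cite[Theorem 3.1]{Her23}.

\begin{proposition}[Linnell \cite{Lin93}]\label{prop:linnell}
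For a finitely generated free group $\pi$, there is a skew field
$\KK\supset\ZZ[\pi]$ with the following property. If $(X,A)$ is a finite
CW pair, with $X$ connected and $\pi_1X=\pi$, then the $i$th
$\ell^2$-Betti number of $(X,A)$ is $\dim_\KK H_i(X,A;\KK)$.
\end{proposition}

Here $H_*(X,A;\KK)$ is the homology of
$\KK\otimes_{\ZZ[\pi]}C_*(\widetilde X,\widetilde A)$, where
$\widetilde A$ is the preimage of $A$ in the universal cover
$\widetilde X$. The skew field is the division closure of the group ring
in the algebra of affiliated operators; see \cite[Chapter 10]{Luc02}.

\subsection{Paths as vectors}
For the rest of this section, let $Y$ be a cobordism whose underlying
manifold is a handlebody, possibly a ball. Let $\pi=\pi_1Y$, and let
$\KK$ be its skew field.

By a \emph{path} we mean a path in $Y$ with both ends in $B$, up to
homotopy through such paths. The components of $B$ are disks, so paths
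form a groupoid. A \emph{spine} is a collection of paths $e_1,\dots,e_n$
such that the space obtained by attaching $n$ corresponding intervals to
$B$ maps to $Y$ by a homotopy equivalence. Spines exist, since $Y$ is
homotopy equivalent to a graph and $\chi(Y)=|\pi_0(B)|-n$. Given a
spine, every path is represented by a unique reduced word in the letters
$e_i^{\pm1}$.

Let $W=H_1(Y,B;\KK)$, a left vector space over $\KK$. A path $w$, with a
lift to $\widetilde Y$, determines a vector $[w]\in W$. Changing the
lift multiplies $[w]$ by an element of $\pi$, which will not affect any
of our statements.

\begin{lemma}\label{lem:letters}
Let $e_1,\dots,e_n$ be a spine. Then $H_i(Y,B;\KK)=0$ for $i\neq1$, and
$[e_1],\dots,[e_n]$ is a basis for $W$. For any path $w$, the
coefficient of $[e_i]$ in $[w]$ is non-zero if and only if $e_i$ or
$e_i^{-1}$ occurs in the reduced word for $w$.
\end{lemma}
\begin{proof}
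The pair $(Y,B)$ is homotopy equivalent to a graph with edges $e_i$,
relative to its set of vertices. This gives the first two claims. A
reduced word lifts to an embedded path in the universal cover of the
graph, which is a tree. So the coefficient of $[e_i]$ is a signed sum of
distinct elements of $\pi$, one for each occurrence of $e_i^{\pm1}$. If
this sum is non-empty then it is non-zero in $\ZZ[\pi]\subset\KK$.
\end{proof}

The coefficient in Lemma~\ref{lem:letters} is the Fox derivative
$\bdy w/\bdy e_i$.

\begin{proposition}\label{prop:basis}
The space $V_{\bs,\bt}(Y)$ is non-zero if and only if the classes of the
$n$ paths in $E(\bs,\bt)$ form a basis for $W$.
\end{proposition}
\begin{proof}
The homology $H_*(R_+,B;\KK)$ is concentrated in degree one, and has a
basis given by $E(\bs,\bt)$. By the exact sequence of the triple
$(Y,R_+,B)$, these paths give a basis for $W$ if and only if
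\begin{equation}\label{eq:acyclic}
H_*(Y,R_+;\KK)=0.
\end{equation}
Handlebodies are irreducible. So, by Lemma~\ref{lem:caps} and
Proposition~\ref{prop:juhasz}(1), we must show that \eqref{eq:acyclic}
holds if and only if $Y(\bs,\bt)$ is taut. If $Y$ is a ball, both
conditions say that $R_+$ is a disk. Assume from now on that $\pi$ is
infinite.

Suppose $Y(\bs,\bt)$ is taut. If $R_+$ or $R_-$ had a disk component
then, by incompressibility, the adjacent component would be a disk too,
and $\bdy Y$ would be a sphere. So each suture is essential in $R_+$,
and hence $\pi_1$-injective in $Y$. Propositions~\ref{prop:herrmann}
and~\ref{prop:linnell} give \eqref{eq:acyclic}.

Conversely, suppose \eqref{eq:acyclic} holds. By duality,
$H_*(Y,R_-;\KK)=0$ as well. Let $R$ be either $R_+$ or $R_-$, so that
$H_*(R;\KK)\to H_*(Y;\KK)$ is an isomorphism. Since $R$ is homotopy
equivalent to a graph and $\ZZ[\pi]\subset\KK$, the natural map
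$H_1(\widetilde R;\ZZ)\to H_1(R;\KK)$ is injective. Its composition with
the isomorphism to $H_1(Y;\KK)$ factors through
$H_1(\widetilde Y;\ZZ)=0$. Therefore $H_1(\widetilde R;\ZZ)=0$. The
components of $\widetilde R$ have free fundamental groups, so they are
simply connected, and each component of $R$ is $\pi_1$-injective. A disk
component of $R$ would contribute a copy of $\KK$ to
$H_0(R;\KK)\cong H_0(Y;\KK)$, which is zero because $\pi\neq1$. So there
are no disk components, and the sutures are $\pi_1$-injective. By
Propositions~\ref{prop:herrmann} and~\ref{prop:linnell}, $Y(\bs,\bt)$ is
taut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
In $Y_\phi$, the paths $x_1,\dots,x_n$ form a spine, and by definition
of the Fox matrix,
\[
[y_j]=\sum_iJ(\phi)_{j,i}\,[x_i].
\]
The paths in $E(\bs,\bt)$ give a basis for $W$ exactly when the $[y_j]$,
$j\in\bt$, give a basis for the quotient of $W$ by the span of the
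$[x_i]$, $i\notin\bs$. This says that the submatrix with rows $\bt$ and
columns $\bs$ is invertible. Apply Proposition~\ref{prop:basis}.
\end{proof}

The paths $y_1,\dots,y_n$ also form a spine for $Y_\phi$, so the whole
matrix $J(\phi)$ is invertible.

\begin{example}
Suppose $F$ has positive genus and $S^+$ is connected. The $\alpha_i$
are then a free basis for $\pi$. A Dehn twist $\tau$ around $\bdy F$
acts by $\alpha_j\mapsto w\alpha_jw^{-1}$, where the boundary word $w$
involves every letter. Hence
\[
J(\tau)_{j,i}=w\,\delta_{ij}+u_jv_i,\qquad
u_j=1-w\alpha_jw^{-1}\neq0,\qquad v_i=\bdy w/\bdy\alpha_i\neq0.
\]
In the submatrix with rows $\bt$ and columns $\bs$, each row indexed by
$\bt\setminus\bs$ is a multiple of $(v_i)_{i\in\bs}$. If there are two
or more such rows, the submatrix is singular. If there is exactly one,
use it to remove the terms $u_jv_i$ from the other rows; the result is
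triangular, after reordering, and invertible. So, for $\bs\neq\bt$, we
have $V_{\bs,\bt}(\tau)\neq0$ exactly when $|\bs\cap\bt|=k-1$. In
particular, $\tau$ acts non-trivially in each weight $0<k<n$, although
it acts trivially on homology and on the closed surface.
\end{example}

\begin{remark}
The implication from tautness to acyclicity in
Proposition~\ref{prop:herrmann} relies on Agol's virtual fibering
theorem. Theorems~\ref{thm:faithful} and~\ref{thm:invertible}, and the
inequality in Theorem~\ref{thm:rank}, use only the opposite implication.
\end{remark}

\section{Faithfulness of the action}\label{sec:faithful}

We will show that the matrix coefficients of one weight recognize the
trivial cobordism. Two topological lemmas are needed. The first is
classical.

\begin{lemma}\label{lem:product}
Let $M$ be a compact, connected, oriented, irreducible $3$-manifold, and
let $R\subset\bdy M$ be a compact, connected subsurface with non-empty
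boundary. If $\pi_1R\to\pi_1M$ is an isomorphism, then
$(M,R)\cong(R\times[0,1],R\times\{0\})$. In particular, an irreducible
cobordism $Y$ for which $\pi_1(\bdy_0Y)\to\pi_1Y$ is an isomorphism is a
mapping cylinder.
\end{lemma}
\begin{proof}
If $R$ is a disk then $M$ is a ball. Otherwise, the first statement is
\cite[Theorem 10.2]{Hem76}. For the second, uniqueness of collars lets
us choose the product structure to agree with the given identification
on $\bdy_0Y\cup(\bdy F\times[0,1])$. The two identifications of
$\bdy_1Y$ with $F$ then differ by an element of $\MCG_0(F)$.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $\phi\in\MCG_0(F)$. If each row of $J(\phi)$ has only one non-zero
entry, then $\phi$ is the identity.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:letters}, each path $\phi(\alpha_j)$ has the form
$\alpha_{\sigma(j)}^{m_j}$. Since $\phi$ acts invertibly on
$H_1(F,S^+;\ZZ)\cong\ZZ^n$, the map $\sigma$ is a permutation and
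$m_j=\pm1$. So $\phi$ acts on reduced words by permuting the letters
$\alpha_i^{\pm1}$.

Each component of $S^-$ lies on one of the disks cut out by the
$\alpha_i$. As a path, it equals the word read along the rest of the
boundary of that disk. This word is reduced, because consecutive letters
are joined by a segment of $S^+$ running between two different endpoints
of arcs. Since $\phi$ fixes $S^-$, it fixes each of these words, letter
by letter. Every $\alpha_i$ borders some disk, so
$\phi(\alpha_i)=\alpha_i$ as paths, for all $i$.

It follows that $\phi$ is homotopic, relative to $\bdy F$, to a map
which is the identity on $\bdy F\cup\bigcup_i\alpha_i$. The
complementary regions are disks and $F$ is aspherical, so $\phi$ is
homotopic to the identity relative to $\bdy F$. It is therefore isotopic
to the identity \cite[Section 1.4]{FM12}.
\end{proof}

\begin{theorem}\label{thm:detect}
Let $Y$ be a cobordism, and let $0<k<n$. Suppose that
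$\dim V_{\bs,\bt}(Y)=\delta_{\bs,\bt}$ for all $k$-element subsets
$\bs,\bt\subset[n]$. Then $Y\cong(F\times[0,1])\#N$, where $N$ is a
closed $3$-manifold with $\dim\HFa(N)=1$.
\end{theorem}
\begin{proof}
Since $\bdy Y$ is connected, we can write $Y=Y'\#N$, with $Y'$ an
irreducible cobordism and $N$ closed. By Lemma~\ref{lem:caps} and
Proposition~\ref{prop:juhasz}(3),
$V_{\bs,\bt}(Y)\cong V_{\bs,\bt}(Y')\otimes\HFa(N)$. So
$\dim\HFa(N)=1$, and $Y'$ satisfies the hypothesis. We may therefore
assume that $Y$ is irreducible.

By Proposition~\ref{prop:juhasz}(2), each $Y(\bs,\bs)$ is a product
sutured manifold. Hence $Y$ is a handlebody, and $E(\bs,\bs)$ is a spine
for every $k$-element subset $\bs$. We claim:
\begin{equation}\label{eq:claim}
\text{if $j\notin\bs$, then $y_j$ is a word in the paths $x_i$ with
$i\notin\bs$.}
\end{equation}
To see this, write $y_j$ as a reduced word in the spine $E(\bs,\bs)$,
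and suppose that $y_l^{\pm1}$ occurs for some $l\in\bs$. By
Lemma~\ref{lem:letters}, the coefficient of $[y_l]$ in $[y_j]$ is
non-zero. So replacing $[y_l]$ by $[y_j]$ gives another basis for $W$.
This basis comes from $E(\bs,\bt)$, where
$\bt=(\bs\setminus\{l\})\cup\{j\}$. By Proposition~\ref{prop:basis},
$V_{\bs,\bt}(Y)\neq0$. As $\bt\neq\bs$, this is a contradiction, and
\eqref{eq:claim} follows.

Since $k<n$, each $j$ lies outside some $\bs$. So every $y_j$ is a word
in the $x_i$. The $x_i$ and $y_j$ together generate the groupoid of
paths, so the $x_i$ alone do. Thus $\pi_1(\bdy_0Y)\to\pi_1Y$ is
surjective. Both groups are free of rank $1-\chi(F)$, so this map is an
isomorphism. By Lemma~\ref{lem:product}, $Y\cong Y_\phi$ for some
$\phi$.

Finally, let $i\neq j$. Since $0<k<n$, there is a $k$-element subset
$\bs$ which contains $i$ and not $j$. By \eqref{eq:claim}, the letters
$x_i^{\pm1}$ do not occur in the reduced word for $y_j$ in the spine
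$x_1,\dots,x_n$. So $J(\phi)$ is diagonal, and $\phi$ is the identity by
Lemma~\ref{lem:monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Suppose $\Phi_\phi(P_\bt)\cong P_\bt$ for all $\bt$. By
\eqref{eq:delta}, the irreducible cobordism $Y_\phi$ satisfies the
hypothesis of Theorem~\ref{thm:detect}. The last paragraph of that proof
shows that $\phi$ is the identity.
\end{proof}

\section{Invertible cobordisms}\label{sec:invertible}

Theorem~\ref{thm:invertible} follows by applying
Theorem~\ref{thm:detect} to a double. Let $\overline Y$ be the
reflection of $Y$, obtained by reversing the orientation and composing
the boundary identification with $(z,t)\mapsto(z,1-t)$. Then
$\overline Y\cup Y$ is the double of $Y$ along $\bdy_0Y$.

We need the pairing theorem for morphism spaces. For a bordered sutured
manifold $M$, let $m(M)$ be the result of reversing the orientation and
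exchanging $R_+$ and $R_-$. A \emph{twisting slice} is $F\times[0,1]$,
with each suture moving one step along $\bdy F$ from the bottom to the
top, so that $S^+$ and $S^-$ are exchanged. There is a positive one and
a negative one, and they are inverse to each other under gluing. Let
$\TW$ be the negative one. If $M$ and $M'$ both have bordered boundary
$F$, then
\begin{equation}\label{eq:hom}
H_*\Mor\bigl(\BSD(M'),\BSD(M)\bigr)\cong
\SFH\bigl(m(M')\cup\TW\cup M\bigr).
\end{equation}
This is due to Zarev \cite{Zar10}; see \cite[Theorem 2.9]{AL19}. The
left side is the space of morphisms in the derived category.

\begin{lemma}\label{lem:double}
There are objects $Q_\bs\in\Der_k$ such that, for every cobordism $Y$,
\[
\Hom_{\Der_k}\bigl(\Phi_Y(Q_\bs),\Phi_Y(P_\bt)\bigr)\cong
V_{\bs,\bt}(\overline Y\cup Y).
\]
\end{lemma}
\begin{proof}
Glue the inverse of $\TW$ to the cap $C(\bs^c)$ and apply $m$. This
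gives a bordered sutured manifold $M_\bs$ with
$m(M_\bs)\cup\TW\cong C(\bs^c)$. Let $Q_\bs$ be the weight $k$ summand
of $\BSD(M_\bs)$. There are no morphisms between different weights. So,
by the pairing theorem and \eqref{eq:hom}, the morphism space in the
statement is the sutured Floer homology of
\[
m(M_\bs)\cup m(Y)\cup\TW\cup Y\cup C(\bt).
\]
An isotopy of the sutures in the annuli $\bdy F\times[0,1]$ moves the
twisting past $m(Y)$, giving $m(Y)\cup\TW\cong\TW\cup\overline Y$. So
the manifold above is $C(\bs^c)\cup\overline Y\cup Y\cup C(\bt)$. Apply
Lemma~\ref{lem:caps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
The functor $\Phi_\phi$ is an equivalence, with inverse
$\Phi_{\phi^{-1}}$. It determines $\phi$ by Theorem~\ref{thm:faithful}.

Conversely, suppose $\Phi_Y$ is fully faithful on $\Der_k$, and let
$X=\overline Y\cup Y$. Applying Lemma~\ref{lem:double} to $Y$ and to
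$F\times[0,1]$ gives
\[
V_{\bs,\bt}(X)\cong\Hom_{\Der_k}(Q_\bs,P_\bt)\cong
V_{\bs,\bt}(F\times[0,1]).
\]
By \eqref{eq:delta} and Theorem~\ref{thm:detect},
$X\cong(F\times[0,1])\#N$ for some closed $N$.

Let $q\colon X\to F$ collapse the summand $N$ and then project. Let
$\Sigma=\bdy_0Y$ be the middle surface of $X$. The map
$q|_\Sigma\colon\Sigma\to F$ restricts to a homeomorphism of boundaries.
So it has degree one, and is surjective on $\pi_1$. The two groups are
free of the same rank, so it is an isomorphism on $\pi_1$. In
particular, $\Sigma$ is incompressible in $X$. Since $Y$ and
$\overline Y$ are irreducible, so is $X$, and $N=S^3$.

Now $q$ is a homotopy equivalence, so $\pi_1\Sigma\to\pi_1X$ is an
isomorphism. It follows that $\pi_1\Sigma\to\pi_1Y$ is injective. It is
also surjective, since folding the double gives a retraction $X\to Y$.
By Lemma~\ref{lem:product}, $Y$ is a mapping cylinder.
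\end{proof}

\section{Ranks of the bimodules}\label{sec:rank}

By Theorem~\ref{thm:minors}, $r_k(\phi)$ is at least the number of
invertible $k\times k$ submatrices of $J(\phi)$. We begin by estimating
that number.

\begin{lemma}\label{lem:count}
Let $J$ be an invertible $n\times n$ matrix over a skew field $\KK$, and
let $0<k<n$. If some row of $J$ has at least two non-zero entries, then
$J$ has at least $\binom nk+\binom{n-2}{k-1}$ invertible $k\times k$
submatrices.
\end{lemma}
\begin{proof}
For $\bt\subset[n]$, let $L_\bt\subset\KK^n$ be the left span of the
rows indexed by $\bt$. Call $\bt$ \emph{special} if $L_\bt$ is spanned
by some of the standard basis vectors $\epsilon_1,\dots,\epsilon_n$.

Let $|\bt|=k$. The rows in $\bt$ are independent, so some set $\bs$ of
columns gives an invertible submatrix. Then $L_\bt$ has a basis of the
form
\[
\epsilon_a+\sum_{b\notin\bs}c_{a,b}\,\epsilon_b,\qquad a\in\bs.
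\]
If $\bt$ is not special then some $c_{a,b}$ is non-zero, and the columns
$(\bs\setminus\{a\})\cup\{b\}$ give a second invertible submatrix. So it
is enough to find $\binom{n-2}{k-1}$ subsets of size $k$ which are not
special.

The rows of $J$ form a basis, so $L_\bt\cap L_\bu=L_{\bt\cap\bu}$. Hence
the special sets, of all sizes, are closed under intersection. Also,
$[n]$ is special. Choose a row $j$ with at least two non-zero entries.
Then $\{j\}$ is not special, so the smallest special set containing $j$
contains some $l\neq j$. No set which contains $j$ and omits $l$ is
special, and $\binom{n-2}{k-1}$ of these sets have size $k$.
\end{proof}

\begin{example}\label{eg:twist}
Suppose that the ends of $\alpha_2$ lie on one component of $S^+$, and
that the only endpoint between them is the terminal point of $\alpha_1$.
Every $F$ other than a disk has such an arc diagram. If $F$ has positive
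genus, take $\alpha_1$ and $\alpha_2$ to be the two arcs of a handle. If
$F$ is planar, let $\alpha_2$ enclose another boundary component, and
let $\alpha_1$ start on that component.

Let $c$ be the simple closed curve parallel to the union of $\alpha_2$
and the segment of $S^+$ between its ends. It meets $\alpha_1$ once and
misses the other arcs. So the Dehn twist $\tau_c$ sends $\alpha_1$ to
$\alpha_1\alpha_2^{\pm1}$ and fixes the other arcs, and $J(\tau_c)$ is
an elementary matrix. Its submatrix with rows $\bt$ and columns $\bs$ is
invertible in just two cases:
\begin{itemize}
\item $\bs=\bt$; or
\item $1\in\bt$, $2\notin\bt$ and $\bs=(\bt\setminus\{1\})\cup\{2\}$.
\end{itemize}
In either case, $E(\bs,\bt)$ contains $\alpha_i$ for each $i>2$, and two
of the three paths $\alpha_1$, $\alpha_2$ and $\alpha_1\alpha_2^{\pm1}$.
So it generates the groupoid of paths. Hence $R_+$ is connected, and
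$\pi_1R_+\to\pi_1Y_{\tau_c}$ is a surjection of free groups of the same
rank. By Lemma~\ref{lem:product}, $Y_{\tau_c}(\bs,\bt)$ is a product, so
$V_{\bs,\bt}(\tau_c)\cong\FF_2$. The other matrix coefficients vanish by
Theorem~\ref{thm:minors}. Therefore
\[
r_k(\tau_c)=\binom nk+\binom{n-2}{k-1}.
\]
For $n=2$ and $k=1$, this recovers the three generators found for a Dehn
twist of the torus in \cite[Section 3]{LOT13}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If $\phi$ is not the identity then, by Lemma~\ref{lem:monomial}, some
row of $J(\phi)$ has at least two non-zero entries. The inequality
follows from Lemma~\ref{lem:count} and Theorem~\ref{thm:minors}.
Example~\ref{eg:twist} gives equality.

For finiteness, represent $\Phi_\phi(P_\bt)$ by a bounded, finitely
generated type $D$ structure. Write its structure map as
$\delta_0+\delta_+$, where $\delta_0$ has idempotent coefficients and
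$\delta_+$ has coefficients in $\Alg_k^+$. Then $\delta_0$ is a
differential on the space of generators, with homology
$\bigoplus_\bs V_{\bs,\bt}(\phi)$. Since $\Alg_k^+$ is nilpotent, the
homological perturbation lemma gives a homotopy equivalent type $D$
structure with this homology as its space of generators. If
$r_k(\phi)\leq C$, this model has at most $C$ generators.

The algebra $\Alg_k$ is a finite set, so up to isomorphism there are
only finitely many type $D$ structures with at most $C$ generators. So
there are finitely many possibilities for the tuple of isomorphism
classes $(\Phi_\phi(P_\bt))_\bt$. If $\phi$ and $\psi$ give the same
tuple, then $\Phi_{\psi^{-1}\phi}(P_\bt)\cong P_\bt$ for all $\bt$, and
$\phi=\psi$ by Theorem~\ref{thm:faithful}.
\end{proof}

\section{Further questions}\label{sec:questions}

In weights $1$ and $n-1$, the ranks of the bimodules of the iterates of
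a pseudo-Anosov map grow at the rate of its dilatation
\cite[Section 4]{LOT13}. We have not extended this to the other weights.
Theorem~\ref{thm:rank} shows that $r_k(\phi^m)\to\infty$ whenever $\phi$
has infinite order and $0<k<n$, but it does not give exponential growth.
Is the growth exponential for every pseudo-Anosov $\phi$, and what is
its rate?

Theorem~\ref{thm:minors} determines which spaces $V_{\bs,\bt}(\phi)$ are
non-zero. One would like a lower bound for their dimensions in terms of
the same submatrices, for instance by their Fuglede--Kadison
determinants.

Lastly, Theorem~\ref{thm:invertible} identifies the autoequivalences of
$\Der_k$ that come from irreducible cobordisms. In weight one, the whole
derived Picard group is described in \cite{Opp25}. We do not know this
group for $1<k<n-1$.

\end{document}
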